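# A short proof that flat convex sets in Euclidean buildings lie in apartments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Appenzeller, Hébert and Lytchak proved that every flat convex subset of a complete Euclidean building lies in an apartment, whose tangent space at one point may be prescribed. We give a short proof. On a product of two flat sets, the coordinates of the vector distance are maxima of finitely many affine functions. This lets us enlarge an arbitrary flat set locally, and it follows that a maximal flat set is an apartment.

## 1. Introduction

Let $X$ be a complete Euclidean building of dimension $n$ in the sense of Kleiner and Leeb [KL], with its CAT(0) metric $d$ and its maximal system of apartments. It need not be discrete, thick or irreducible. Call a nonempty subset of $X$ *flat* if it is isometric to a convex subset of a Euclidean space. A flat set is convex in $X$. It need not be closed or bounded.

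**Theorem** ([AHL, Theorem 1.1]). *Every flat set $C\subset X$ lies in an apartment $A$. Moreover, if $x\in C$ and $A^x$ is an apartment of the tangent cone $T_xX$ containing $T_xC$, then $A$ can be chosen with $T_xA=A^x$.*

**Previous work.** Kleiner and Leeb proved the first assertion for $C\cong\mathbb R^k$, and its analogue for spherical buildings [KL, Propositions 4.6.1 and 3.9.1]. Balser and Lytchak gave another proof of the spherical result, which also covers discrete Euclidean buildings [BL, Proposition 1.3 and Remark 1.4]. Other special cases appear in [AB, Theorem 11.53], [R, Exercise 2.3.10.3] and [BDM].

The only proof of the full theorem that I know is the one in [AHL]. It has four stages.

1. The spherical theorem is strengthened to a lifting theorem for surjective 1-Lipschitz maps between spherical buildings.
2. This is applied to the building at infinity to treat cones.
3. Polyhedra are treated by a double induction, on the dimension and on the number of facets.
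4. General flat sets are treated by approximation, using the structure of intersections of apartments.

**What is new.** The proof below needs none of these stages. It treats all flat sets at once, and both assertions of the Theorem come from one enlargement lemma. The new ingredient is a direct proof of the following statement.

**Proposition.** *Let $C,C'\subset X$ be flat sets containing a point $p$. There is $\varepsilon>0$ such that*
$$d(\operatorname{Log}_p y,\operatorname{Log}_p z)=d(y,z)\qquad\text{for all } y\in C \text{ and all } z\in C' \text{ with } d(p,z)<\varepsilon .$$

For two segments this is a form of the familiar local conicality of buildings (cf. [KL, §4.4]). The point is that one $\varepsilon$ works for the whole of $C$.

No result of [AHL] is used, and the spherical theorem is not assumed. We use only the foundational facts listed next.

## 2. Standard facts

Given a base point $p$ and $s\in[0,1]$, write $sy$ for the point of $[p,y]$ at distance $s\,d(p,y)$ from $p$. The tangent cone $T_pX$ is the Euclidean cone over the space of directions $\Sigma_pX$. As in any CAT(0) space, the map $\operatorname{Log}_p:X\to T_pX$ is 1-Lipschitz, and
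$$d(\operatorname{Log}_p y,\operatorname{Log}_p z)=\lim_{s\to0}\frac{d(sy,sz)}{s}.\tag{1}$$
In particular, $\operatorname{Log}_p$ is isometric on every flat set $C$ containing $p$. We write $\Sigma_pC$ for the closure of the set of directions at $p$ of segments in $C$, and $T_pC$ for the cone over it.

We identify a flat set of dimension $k$ with a convex subset of $\mathbb R^k$. Its *interior* is taken in $\mathbb R^k$.

**(B1)** Any two points of $X$ lie in an apartment. Apartments have isometric charts to $\mathbb R^n$, and chart changes are restrictions of affine maps with linear part in a fixed finite reflection group $W$ [KL, §4.1]. In the maximal system, the apartments are exactly the subsets isometric to $\mathbb R^n$ [KL, Corollary 4.6.2].

**(B2)** Given a point $p$ and a segment $[y,z]$, some initial piece of the segment lies in a common apartment with $p$. This is a special case of the axiom that any two germs of Weyl chambers lie in an apartment: see property (A3′) in [P1] or [S]. The equivalence with the definition of [KL] is in [P1].

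**(B3)** $\Sigma_pX$ is a spherical building. Its apartments are the sets $\Sigma_pA$, where $A$ is an apartment through $p$ [KL, §4.2, in particular Lemma 4.2.3]. Equivalently, the apartments of $T_pX$ through the origin are the cones $T_pA$.

**(B4)** In a spherical building $B$, any two points lie in an apartment. Apartments are subcomplexes, and contain every geodesic of length less than $\pi$ between two of their points. A small ball around $u\in B$ is a cone over $\Sigma_uB$. The latter is a spherical building, and $\Sigma_uS$ is an apartment of it for every apartment $S$ through $u$ [KL, §3].

## 3. The vector distance

Fix a closed Weyl chamber $\Delta\subset\mathbb R^n$ of $W$. For $y,z\in X$, choose a chart containing both, and let $\sigma(y,z)$ be the unique point of $\Delta$ in the $W$-orbit of $z-y$. This *vector distance* is independent of the chart. It satisfies $|\sigma(y,z)|=d(y,z)$, and it scales linearly on passing to subsegments with the same orientation.

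For $\lambda\in\Delta$ put $d_\lambda(y,z)=\langle\lambda,\sigma(y,z)\rangle$. The function $\langle\lambda,\cdot\rangle$ attains its maximum over a $W$-orbit at the point of the orbit in $\Delta$. So in every chart
$$d_\lambda(y,z)=\max_{w\in W}\,\langle w\lambda,\,z-y\rangle.\tag{2}$$
The function $d_\lambda$ need not be symmetric or nonnegative.

Parts (a) and (b) of the next lemma are known properties of the vector distance (see [P2], and [KLM] for triangle inequalities). We include their short proofs.

**Lemma 1.** *Let $\lambda\in\Delta$.*

(a) *$d_\lambda(p,z)\le d_\lambda(p,y)+d_\lambda(y,z)$ for all $p,y,z\in X$. In particular $d_\lambda$ is continuous, since $d_\lambda\le|\lambda|\,d$.*

(b) *$s\mapsto d_\lambda(c(s),c'(s))$ is convex for all constant speed geodesics $c,c':[0,1]\to X$.*

(c) *If $C,C'$ are flat, then $F=d_\lambda|_{C\times C'}$ is the maximum of finitely many affine functions.*

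*Proof.* (a) By (B2) and compactness, $[y,z]$ has a subdivision $y=y_0,\dots,y_r=z$ such that each $[y_{i-1},y_i]$ lies in an apartment with $p$. In that apartment, (2) gives
$$d_\lambda(p,y_i)\le d_\lambda(p,y_{i-1})+d_\lambda(y_{i-1},y_i).$$
Sum over $i$.

(b) In the same apartments, $d_\lambda(sy_{i-1},sy_i)=s\,d_\lambda(y_{i-1},y_i)$. Summing and using (a) gives $d_\lambda(sy,sz)\le s\,d_\lambda(y,z)$, for any base point $p$. Let $m$ be the point with parameter $s$ on the geodesic from $c(0)$ to $c'(1)$. Using the base points $c(0)$ and $c'(1)$, we get
$$d_\lambda(c(s),c'(s))\le d_\lambda(c(s),m)+d_\lambda(m,c'(s))\le s\,d_\lambda(c(1),c'(1))+(1-s)\,d_\lambda(c(0),c'(0)).$$

(c) We first show that $\sigma$ is translation invariant in the interior $U$ of $C$. Let $y_0,y_0+u\in U$ and put $\mu=\sigma(y_0,y_0+u)$. By (b), the function $y\mapsto\langle\mu,\sigma(y,y+u)\rangle$ is convex on the open convex set $U\cap(U-u)$. By Cauchy–Schwarz it is at most $|u|^2$, with equality exactly when $\sigma(y,y+u)=\mu$. It attains this maximum at $y_0$, so it is constant. Thus $\sigma(y,y+u)=\mu$ throughout.

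Hence for each coordinate vector $e$ there is $\tau_e\in\Delta$ with $\sigma(y,y+te)=t\tau_e$ for all $y\in U$ and small $t>0$. Given $z$, the segment $[y,y+te]$ lies in an apartment with $z$ for small $t$, by (B2). So by (2), the right derivative of $t\mapsto d_\lambda(y+te,z)$ at $0$ lies in the finite set $\{-\langle w\lambda,\tau_e\rangle:w\in W\}$. The same argument applies to the second variable. Therefore the gradient of $F$ takes only finitely many values.

The convex function $F$ is differentiable on a dense set of interior points, and its tangent affine function at each such point is at most $F$. Two tangent functions with the same gradient must then coincide, so there are only finitely many. Their maximum equals $F$ on a dense set, hence everywhere by continuity. ∎

For example, let $C,C'$ be rays from $p$ in a tree, sharing a segment of length $r>0$. Then $d(y,z)=\max(y-z,\;z-y,\;y+z-2r)$. The only term that is not linear plays no role when $z<r$, however large $y$ is. The same happens in general.

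*Proof of the Proposition.* Take $p$ as the origin of both $C$ and $C'$. Fix a unit vector $\lambda\in\Delta$. By Lemma 1(c), $F=d_\lambda|_{C\times C'}$ is the maximum of distinct affine functions $\ell_1,\dots,\ell_r$. Each satisfies $\ell_i(0)\le F(0)=0$. Choose $\varepsilon>0$ so that no $\ell_i(0)$ lies in $(-2\varepsilon,0)$.

Let $q=(y,z)$ be an interior point of $C\times C'$ with $|z|<\varepsilon$, near which $F$ agrees with a single $\ell=\ell_i$. The last condition excludes at most finitely many hyperplanes. For small $h>0$, Lemma 1(a) gives
$$(1+h)F(q)-h\,\ell(0)=F\big((1+h)q\big)\le h\,d_\lambda(y,p)+F(q)+h\,d_\lambda(p,z).$$
Rearranging and using Lemma 1(a) again,
$$-\ell(0)\le d_\lambda(y,p)-d_\lambda(y,z)+d_\lambda(p,z)\le d_\lambda(z,p)+d_\lambda(p,z)<2\varepsilon .$$
Hence $\ell(0)=0$. For $s\in[0,1]$ it follows that $F(sq)\ge\ell(sq)=sF(q)$, and convexity gives the reverse inequality. By density and continuity,
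$$d_\lambda(sy,sz)=s\,d_\lambda(y,z)\qquad\text{for all } y\in C,\ z\in C' \text{ with } |z|<\varepsilon .$$

Apply this to $n$ unit vectors $\lambda\in\Delta$ forming a basis of $\mathbb R^n$, and take the smallest $\varepsilon$. We obtain $\sigma(sy,sz)=s\,\sigma(y,z)$, and so $d(sy,sz)=s\,d(y,z)$. Now use (1). ∎

## 4. Enlarging a flat set

**Lemma 2.** *Let $C$ be flat, let $p\in C$, and let $A$ be an apartment through $p$ with $T_pC\subset T_pA$. Then some flat set contains both $C$ and a neighbourhood of $p$ in $A$.*

*Proof.* Apply the Proposition with $C'=A$. It shows that $L=\operatorname{Log}_p$ maps
$$Y=C\cup\{z\in A: d(p,z)<\varepsilon\}$$
isometrically into the Euclidean space $T_pA$.

This property survives adding to $Y$ a point $m$ of a segment $[a,b]$ with $a,b\in Y$, by the usual flat triangle argument. Let $m$ have parameter $s\in[0,1]$. Since $L$ is 1-Lipschitz and preserves $d(a,b)$, we have $Lm=(1-s)La+sLb\in T_pA$. For $y\in Y$, the CAT(0) inequality gives
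$$d(y,m)^2\le(1-s)\,d(y,a)^2+s\,d(y,b)^2-s(1-s)\,d(a,b)^2=|Ly-Lm|^2\le d(y,m)^2 .$$

Any two points of the convex hull of $Y$ are reached by finitely many such additions. So $L$ maps the convex hull isometrically onto a convex subset of $T_pA$. ∎

We will apply Lemma 2 at points where $\Sigma_pC$ is a sphere or a hemisphere. For this we need an easy special case of [KL, Proposition 3.9.1]. We prove it by passing to links, as is done there.

**Lemma 3.** *Let $H$ be a subset of a spherical building $B$, isometric to a unit sphere or to a closed hemisphere of one. There are $a,b\in H$ such that every apartment containing $a$ and $b$ contains $H$. In particular, $H$ lies in an apartment.*

*Proof.* We use (B4) and induct on $\dim H$. In dimension $0$, the set $H$ has at most two points and the claim is clear.

Otherwise $H$ is the union of the meridians $\gamma_v:[0,\pi]\to H$ joining two antipodal points $u,\hat u\in H$. Their initial directions $v$ form a sphere or hemisphere $\Sigma_uH\subset\Sigma_uB$ of one dimension less. Let $v_1,v_2\in\Sigma_uH$ be the two points given by induction. Put $a=\gamma_{v_1}(\delta)$ and $b=\gamma_{v_2}(\pi-\delta)$, with $\delta>0$ so small that $a$ and $b$ lie in the open stars of $u$ and $\hat u$ respectively.

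Let $S$ be an apartment containing $a$ and $b$. Being a subcomplex, it contains $u$ and $\hat u$. By convexity it contains $[u,a]$ and $[u,b]$. So the apartment $\Sigma_uS$ contains $v_1,v_2$, and hence all of $\Sigma_uH$. Thus $S$ contains an initial piece of every meridian. Since it also contains $\hat u$, it contains every meridian. ∎

## 5. Proof of the Theorem

**Every flat set lies in a maximal one.** Flat sets have dimension at most $n$, by Lemma 3 applied to the sphere of directions at an interior point. Given a chain of flat sets, choose a member of largest dimension $k$ and embed it isometrically in $\mathbb R^k$. This embedding extends uniquely to each larger member, so the union of the chain is flat. Zorn's lemma applies.

**Every maximal flat set $D$ is an apartment.** View $D$ as a convex subset of $\mathbb R^k$ with nonempty interior. Since $X$ is complete, the isometric embedding $D\to X$ extends to the closure of $D$ in $\mathbb R^k$. So $D$ is closed in $\mathbb R^k$, by maximality.

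If $D=\mathbb R^k$, let $p$ be any point of $D$. Otherwise, let $p$ be a boundary point nearest to some interior point. In that case $D$ contains a ball with $p$ on its boundary, so $T_pD$ is a closed half-space. In both cases $\Sigma_pD$ is a sphere (empty if $k=0$) or a closed hemisphere.

By Lemma 3 and (B3), there is an apartment $A$ through $p$ with $T_pD\subset T_pA$. By Lemma 2 and maximality, $D$ contains a neighbourhood of $p$ in $A$. Hence $T_pD=T_pA\cong\mathbb R^n$. This rules out the half-space case and shows that $k=n$. So $D\cong\mathbb R^n$, and $D$ is an apartment by (B1). This proves the first assertion.

**Prescribing the tangent space.** By (B3), $A^x=T_xA_0$ for some apartment $A_0$ through $x$. By Lemma 2, some flat set contains $C$ and a neighbourhood of $x$ in $A_0$. By the first assertion, this flat set lies in an apartment $A$. Then $C\subset A$ and $A^x\subset T_xA$. Both $A^x$ and $T_xA$ are Euclidean spaces of dimension $n$, so $T_xA=A^x$. ∎
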